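\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\Large\bf Spontaneous currents in a slowly cooled ring of clock spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kinetic Monte Carlo dynamics of a ring of $N$ planar spins with $q\ge10$ orientations is studied analytically. The spins follow the Metropolis rule while the temperature falls linearly to zero in a time $\tau$. For $N\le\tau^{1/9}$ we prove that the trapping of a current has a threshold at $N=\tau^{\alpha+o(1)}$, where $\alpha=\tan^2(\pi/q)$ for even $q$ and $\alpha=4\sin^2(\pi/2q)$ for odd $q$. Shorter rings reach the ground state. In longer rings the winding number is asymptotically Gaussian, with a variance proportional to $N(\ln^2\tau/\tau)^{\alpha}$, and we give the prefactor in closed form. The exponent differs from the Kibble--\.Zurek one and tends to zero as the angular resolution is refined.
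\end{abstract}

PACS 03.75.Lm, 05.10.Ln, 64.60.Ht

\section{Introduction}

A ring-shaped superfluid can begin to circulate just because it has been cooled. This was predicted by \.Zurek \cite{zurek}, following Kibble's work on defects in the early universe \cite{kibble}. It has been seen in simulations of a condensing Bose gas \cite{das} and in an annular atomic trap \cite{corman}. Makie{\l}a and Ma\'ska \cite{MM} studied the effect for bosons in a ring-shaped lattice, described by the classical XY model. Their Kinetic Monte Carlo (KMC) simulations show that a slow quench aligns the spins, whereas a fast one can leave a nonzero winding number. They report agreement with the Kibble--\.Zurek hypothesis, but give no formula for the dependence on the quench time or the size of the ring.

In this paper we derive that dependence for single-spin KMC with discrete angles. We find how slow the quench has to be to remove the current, and the full limiting distribution of the winding number when the current survives. The dependence is a power law, but its exponent is set by the barrier for phase slips rather than by critical slowing down.

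Slow cooling is well understood for the Ising chain, where the Kibble--\.Zurek argument agrees with the exact solution \cite{krap}. For activated dynamics, Huse and Fisher \cite{HF} obtained power laws whose exponent is the ratio of an excitation energy to a barrier; see also \cite{CKS}. Our exponent is a ratio of this kind. Freezing of the winding number by barriers was observed numerically in a quenched Bose--Hubbard ring \cite{DTZ}. Coarsening of the clock chain after a sudden quench was studied in \cite{ACL}.

The closest rigorous results concern continuous spins at a constant temperature. Cosco and Shapira \cite{CS} found the equilibrium distribution of the winding number and the exponential order of its lifetime. Caputo, Ott and Shapira \cite{COS} bounded the relaxation time of the ring. Berglund, Medvedev and Simpson \cite{BMS} obtained Eyring--Kramers formulas for transitions between twisted states. These works do not treat a quench. Below, the temperature depends on time, and the ring size and the number of populated winding sectors both diverge.

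\section{Model Hamiltonian}

When each site holds a condensate of the same size, the hopping energy depends only on the phases $\theta_x$ \cite{MM}. In units of the coupling it is
\begin{equation}
H=\sum_{x\in\mathbb Z/N\mathbb Z}\bigl[1-\cos(\theta_{x+1}-\theta_x)\bigr].
\end{equation}
KMC chooses from a finite list of moves. We obtain such a list by restricting $\theta_x$ to multiples of $2\pi/q$, which gives the clock model. We fix $q\ge10$ and put $m=\lfloor q/2\rfloor$.

Write $\theta_{x+1}-\theta_x=2\pi\eta_x/q$ modulo $2\pi$, where the integer $\eta_x\in(-q/2,q/2]$ is the \emph{charge} of bond $x$. The energy and the winding number are
\begin{equation}
H=\sum_xV(\eta_x),\qquad V(k)=1-\cos\frac{2\pi k}{q},\qquad W=\frac1q\sum_x\eta_x .
\end{equation}
A bond of charge $0$ is \emph{empty}. A bond of charge $\pm1$ is a \emph{kink} and has energy $\varepsilon=V(1)$. For $1\le k\le m$,
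\begin{equation}
V(k)-V(k-1)=2\sin\frac{(2k-1)\pi}{q}\,\sin\frac\pi q\ \ge\ \varepsilon ,
\label{incr}
\end{equation}
with equality only for $k=1$ and $k=q/2$. Hence $V(k)\ge|k|\varepsilon$ for every charge $k$. Moreover, $V$ is convex on $|k|<q/4$, and $V(k)\ge1$ for the remaining charges.

Rotating one spin by $\pm2\pi/q$ moves a unit of charge between two adjacent bonds. This changes $W$ only in a \emph{phase slip}, which is the move
\begin{equation}
(m,k)\longleftrightarrow(m+1-q,\,k-1)
\label{slip}
\end{equation}
or its mirror image. The larger of the two energies in \eqref{slip} is at least
\begin{equation}
\Delta=M+\varepsilon,\qquad
M=V(m+1)=\begin{cases}1+\cos(\pi/q),&q\text{ odd},\\ 1+\cos(2\pi/q),&q\text{ even}.\end{cases}
\end{equation}
Equality holds for $k\in\{0,1\}$ if $q$ is odd, and for $k=0$ if $q$ is even.

We ask how the final $W$ depends on $N$ and on the cooling rate. The answer involves the exponent
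\begin{equation}
\alpha=\frac\varepsilon M=\begin{cases}4\sin^2(\pi/2q),&q\text{ odd},\\ \tan^2(\pi/q),&q\text{ even},\end{cases}
\end{equation}
and, with $r=2-\sqrt3$, the constant
\begin{equation}
\kappa=\begin{cases}6-2\sqrt3,&q\text{ odd},\\ 1-(r+r^{m-1})/(1-r^2),&q\text{ even}.\end{cases}
\label{kappa}
\end{equation}
Since $\alpha\le\tan^2(\pi/q)$ and $\varepsilon\le2\pi^2/q^2$, for $q\ge10$ we have
\begin{equation}
\alpha<\tfrac19,\quad m\alpha<0.53,\quad (m+4)\alpha<1,\quad m\varepsilon<1,\quad (m+3)\varepsilon<2\le\Delta .
\label{num}
\end{equation}

\section{Analysis of the spin dynamics}

Each spin attempts each of its two rotations at rate $1$. A move $\eta\to\eta'$ is accepted with probability $\min(1,e^{-[H(\eta')-H(\eta)]/T})$. At $T=0$ exactly those moves that do not raise the energy are accepted. As in \cite{MM}, the temperature is $T(t)=-T_0t/\tau$ for $-\tau\le t<0$ and zero afterwards. Let $g_v(w)=(2\pi v)^{-1/2}e^{-w^2/2v}$.

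\begin{theorem}
Fix $q\ge10$, $T_0>0$ and $\delta>0$. The following statements hold as $\tau\to\infty$, uniformly in the initial configuration and in $N$.

(a) If $\tau^{\alpha+\delta}\le N\le\tau^{1/9}$, the winding number at $t=0$ satisfies
\[
\sum_{w\in\mathbb Z}\bigl|\mathbb P(W=w)-g_{\sigma^2}(w)\bigr|\to0,
\]
where
\begin{equation}
\sigma^2=\Gamma(1+\alpha)\,\frac{2N}{q^2}\left(\frac{T_0\ln^2\tau}{\kappa q^2M\,\tau}\right)^{\alpha}.
\label{main}
\end{equation}
With probability tending to one, $W$ is nonzero and constant for all $t\ge0$.

(b) If $3\le N\le\tau^{\alpha-\delta}$, then with probability tending to one all spins are parallel for all $t\ge0$.
\end{theorem}

The rest of this section is the proof. We use $\beta=1/T$ as the time variable and put
\[
A=\frac{dt}{d\beta}=\frac{\tau}{T_0\beta^2},\qquad \rho=e^{-\beta\varepsilon},\qquad n=N\rho,
\]
\[
s=\frac{2n}{q^2},\qquad \Phi=\kappa Ne^{-\beta\Delta},\qquad \gamma=\frac\Phi s=\frac{\kappa q^2}2e^{-\beta M}.
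\]
Here $s$ will be the equilibrium variance of $W$, $\Phi$ the rate of successful slips of one sign, and $\gamma$ the relaxation rate of $W$. The product $A\gamma$ decreases with $\beta$. Define the freezing point $\hat\beta$ by $2A\gamma=M$, so that
\begin{equation}
e^{-\hat\beta M}=\frac{MT_0\hat\beta^2}{\kappa q^2\tau},\qquad \hat\beta\sim\frac{\ln\tau}{M}.
\label{freeze}
\end{equation}
Put $u=\beta-\hat\beta$ and $\ell=\lceil\ln\tau\rceil$. We divide the quench at
\[
\beta_0=\tfrac14\ln\tau,\qquad \beta_1=\hat\beta+\sqrt{\ln\tau},\qquad \beta_2=\ln^2\tau .
\]
Throughout, $\tau$ is large and $N\le\tau^{1/9}$. Positive constants $c,C$ depend only on $q,T_0,\delta$ and may change from line to line.

Let $\nu$ be the law of $\eta$ and $\mu$ the Gibbs measure, both at time $\beta$. Put $P_w=\mu(W=w)$ and $\mu_w=\mu(\cdot\,|\,W=w)$. A move is an edge $e=\{\eta,\eta'\}$ of conductance $c_e=\min(\mu(\eta),\mu(\eta'))$. The Dirichlet form is $\E(F,G)=\sum_ec_e\nabla_eF\,\nabla_eG$, and $\E(G)=\E(G,G)$. We write $\E_w(G)$ for the part coming from edges that meet the sectors $W=w$ or $W=w-1$. Finally, $\CC$ is the set where all $|\eta_x|<q/4$, $\CC_w=\CC\cap\{W=w\}$, and $\bar G_w=\mu(G\,|\,\CC_w)$.

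\subsection{Comparison with an approximate solution}

We compare $\nu$ with an explicit measure, in the spirit of the relative entropy method \cite{yau}. We use a bounded functional in place of the entropy, so no estimate on the tails of $\nu$ is needed.

Let $\mathcal L$ be the generator. Let $\bar\nu=\psi\mu\ge0$ depend smoothly on $\beta$, and let $R=\partial_\beta\bar\nu-A\mathcal L^*\bar\nu$ be its error in the master equation. Thus
\[
\langle G,R\rangle=\langle G,\partial_\beta\bar\nu\rangle+A\,\E(G,\psi).
\]
Define
\[
\D(G)=\sum_{e=\{\eta,\eta'\}}c_e[\psi(\eta)+\psi(\eta')](\nabla_eG)^2,\qquad
\K=\sup_{0\le G\le1}\Bigl\{\langle G,R\rangle-\frac A4\D(G)\Bigr\}.
\]

\begin{lemma}\label{comp}
Suppose that $\|\nu-\bar\nu\|_1\to0$ at the start of an interval, that $\int\K\,d\beta\to0$ over it, and that the mass of $\bar\nu$ at its end tends to $1$. Then $\|\nu-\bar\nu\|_1\to0$ at its end.
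\end{lemma}

\begin{proof}
Consider
\[
F=\sum_\eta\frac{(\bar\nu-\nu)_+^2}{\bar\nu}=\max_{0\le f\le1}\sum_\eta\bigl[(1-f^2)\bar\nu-2(1-f)\nu\bigr].
\]
The maximum is attained at $f=\min(1,\nu/\bar\nu)$, with $f=1$ where $\bar\nu=0$. The function $F$ is Lipschitz in $\beta$, and almost everywhere it can be differentiated with the maximizer held fixed:
\[
F'=\langle1-f^2,R\rangle-A\D(f)+2A\sum_\eta(\nu-f\bar\nu)\,\mathcal Lf .
\]
The measure $\nu-f\bar\nu$ is nonnegative and is supported on $\{f=1\}$, where $\mathcal Lf\le0$. Also $\D(1-f^2)\le4\D(f)$. Hence $F'\le\K$. The claim follows from $F\le\|(\bar\nu-\nu)_+\|_1\le(F\|\bar\nu\|_1)^{1/2}$.
\end{proof}

\subsection{Estimates at a fixed temperature}

\begin{lemma}\label{poin}
For all $\beta$, $G$ and nonempty $\CC_w$,
\begin{align}
\Var_\mu G&\le CN^2e^{\beta(2+2\pi/q)}\,\E(G),\label{gap}\\
\sum_{\eta\in\CC_w}\mu(\eta)\,[G(\eta)-\bar G_w]^2&\le CN^3\,\E_w(G).\label{sector}
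\end{align}
\end{lemma}

\begin{proof}
For a unimodal law $p$ on at most $q$ consecutive integers, comparison with the value at the mode gives
\begin{equation}
\Var_pf\le C\sum_k\min(p_k,p_{k+1})\,[f(k+1)-f(k)]^2.
\label{uni}
\end{equation}

For \eqref{gap} we compare with an open chain, as in \cite{COS}. In the variables $\eta_1,\dots,\eta_{N-1}$, the measure $\mu$ is proportional to a product measure times $e^{-\beta V(\eta_N)}\in[e^{-2\beta},1]$. Tensorize \eqref{uni} for the product measure. A unit change of $\eta_x$ is realized by carrying the compensating charge to bond $N$. This takes at most $N$ moves and costs a factor of at most $e^{2\pi\beta/q}$ in the product weight. Each edge is used by at most $CN$ such paths, so the Cauchy--Schwarz inequality gives \eqref{gap}.

For \eqref{sector} we use Efron's monotonicity \cite{efron}. The laws of independent log-concave integer variables conditioned on the sums $j$ and $j+1$ can be coupled so that they differ by one unit in one coordinate. Indeed, let $X$ and $X'$ be the first coordinates. Log-concavity of the first variable and of the sum of the others gives $X\le X'\le X+1$ in the likelihood ratio order. One takes the quantile coupling and continues by induction.

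On $\CC$ the bond weights are log-concave. Decompose the variance on $\CC_w$ by revealing $\eta_1,\eta_2,\dots$ in turn. Each conditional law is log-concave, so \eqref{uni} applies. Bound the resulting differences of conditional means by the coupling and Jensen's inequality. The left side of \eqref{sector} is then at most
\[
C\sum_{x<y}\ \sum_{\eta,\eta^{xy}\in\CC_w}\min(\mu(\eta),\mu(\eta^{xy}))\,[G(\eta^{xy})-G(\eta)]^2,
\]
where $\eta^{xy}$ has one unit moved from $y$ to $x$. To realize this transfer, carry the charge of $x$ to $y-1$ by swaps of adjacent charges, move one unit, and swap back. A swap consists of at most $q$ moves. By convexity, the energy during a swap does not exceed its initial value. The path has length at most $CN$, and an edge lies on at most $CN^2$ paths. This proves \eqref{sector}.
\end{proof}

Let $\pi_\lambda$ be the product measure with bond weights proportional to $e^{-\beta V(k)+\lambda k}$, and let $S=\sum_x\eta_x$. For every $\lambda$ we have $\mu_w=\pi_\lambda(\cdot\,|\,S=qw)$. Given $w$, we choose $\lambda$ so that $S$ has mean $qw$.

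\begin{lemma}\label{eq}
Let $\beta\ge\beta_0$, $|w|\le N\tau^{-c_1}$ and $n+|w|\ge\tau^{c_1}$, with $c_1>0$ fixed.

(i) We have $\rho e^{|\lambda|}\le\tau^{-c}$, $|\sinh\lambda|\le C(1+|w|)/n$ and
\[
|\ln(P_{w\pm1}/P_w)|\le C(|\lambda|+n^{-1/2}).
\]
An event $B$ depending on $O(\ell)$ given bonds satisfies $\mu_w(B)\le C\pi_\lambda(B)$. If $B$ fixes these bonds, with total charge $O(1)$, then $\mu_w(B)=\pi_\lambda(B)(1+O(\tau^{-c}))$.

(ii) If also $n\ge\tau^{c_1}$ and $|w|\le\tau^{o(1)}\sqrt s$, then $\lambda=O(\tau^{-c})$ and
\[
P_w=g_s(w)(1+O(\tau^{-c})),\qquad \partial_\beta\ln P_w=\partial_\beta\ln g_s(w)+O(\tau^{-c}).
\]
\end{lemma}

\begin{proof}
A bond has charge $k$ with probability at most $(\rho e^{|\lambda|})^{|k|}$. While $\rho e^{|\lambda|}$ is small, the mean of $S$ is therefore
\[
2n\sinh\lambda\,[1+O(\rho e^{|\lambda|})]+O(Ne^{-\beta}).
\]
The last term comes from the unpaired charge $q/2$. This gives the bounds on $\lambda$, and the variance $D$ of $S$ is of order $n+|w|$.

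The characteristic function of $S$ is bounded by $e^{-cD\xi^2}$ for $|\xi|\le\pi$, because the charges $0$ and $\pm1$ dominate. The third absolute central moment of a bond is at most $qD/N$. Fourier inversion thus gives the local limit theorem
\[
\pi_\lambda(S=j)=g_D(j-qw)+O(1/D)
\]
uniformly in $j$. The same argument applies when $O(\ell)$ bonds are removed, which shifts the mean by $o(1)$. Taking ratios proves (i).

For (ii), let $\Lambda(z)=\ln\pi_0(e^{z\eta_1})$. For $z=\lambda+i\xi$ with $|\lambda|\le1$ and $|\xi|\le\pi$,
\[
N\Lambda(z)=nz^2+\mathrm{err},\qquad N\partial_\beta\Lambda(z)=-\varepsilon nz^2+\mathrm{err},
\]
where each error is $O(n|z|^4+n\rho|z|^2+Ne^{-\beta})$. Also $D=2n(1+O(\tau^{-c}))$ and $2n\lambda=qw(1+O(\tau^{-c}))+o(1)$. Insert this in
\[
\pi_0(S=qw)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{N\Lambda(z)-zqw}\,d\xi .
\]
The right side equals $g_{2n}(qw)(1+O(\tau^{-c}))$. Under the normalized integrand, $\xi$ has mean $O(1/D)$ and $\xi^2$ has mean $(1+O(D^{-1/2}))/D$. So the logarithmic derivative in $\beta$ is
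\[
-\varepsilon n\Bigl(\lambda^2-\frac1{2n}\Bigr)+O(\tau^{-c})=-\frac\varepsilon2\Bigl(\frac{w^2}s-1\Bigr)+O(\tau^{-c}).
\]
It remains to divide by $\pi_0(S\in q\mathbb Z)=1/q+O(e^{-cn})$, whose derivative is $O(Ne^{-cn})$.
\end{proof}

\subsection{The rate of phase slips}

We use the electrical description of metastability \cite{BdH}. Slips of minimal energy pass through certain local patterns of energy $\Delta$, which we call the \emph{plateau}. For now a pattern stands in an otherwise empty infinite chain. A move is flat or downhill if it preserves or lowers the energy, and the result of a downhill move is an \emph{exit}. Let $U$ be the probability that the $T=0$ dynamics leaves the plateau through an exit of positive total charge. The lists of moves below follow from \eqref{incr}. All moves that are not listed raise the energy.

\emph{Odd $q$.} The plateau consists of a charge $m$ with a positive kink at a distance $d\ge1$ on either side, and of the negatives of these patterns. For $d\ge2$ the kink has two flat steps, and the large charge can emit a kink to either side, which is downhill. For $d=1$ there is one flat step, one emission and the slip, which is also downhill. The probability $f(d)$ of leaving by the slip satisfies
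\[
4f(d)=f(d-1)+f(d+1)\quad(d\ge2),\qquad 3f(1)=1+f(2).
\]
Hence $f(d)=r^{d-1}/(3-r)$. We have $U=1-f$ on positive patterns and $U=f$ on negative ones. There are four minimal slips per bond, and $U$ drops by $1-f(1)=(3-\sqrt3)/2$ across each.

\emph{Even $q$.} Here $V(k)+V(m-k)=2=\Delta$. The plateau contains the single charge $(m)$. It also contains the adjacent pairs $(k,m-k)$ with $1\le k<m$, a charge $m-1$ with a positive kink at a distance $d\ge2$, and the negatives of these two families. The pattern $(m)$ has four flat moves, two of which are slips. The pairs with $k=1$ or $m-1$ have three flat moves and one downhill emission. All other patterns have two flat moves and two downhill emissions.

Let $f$ be the probability of reaching $(m)$ before an exit, and $f_k$ its value on $(k,m-k)$. For a kink at distance $d$ it equals $f_1r^{d-1}$. Further, $f_k=f_{m-k}$ and
\[
4f_k=f_{k-1}+f_{k+1}\quad(2\le k\le m-2),\qquad 4f_1=1+f_2+rf_1 .
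\]
Hence $f_k=(r^k+r^{m-k})/(1-r^2)$. By symmetry $U=1/2$ on $(m)$, so $U=1-f/2$ on positive patterns and $U=f/2$ on negative ones. There are two minimal slips per bond, and $U$ drops by $(1-f_1)/2$ across each.

In both cases the drop of $U$ is a current without sources on the plateau. Its strength per bond is the constant $\kappa$ of \eqref{kappa}.

We return to the ring. A \emph{plateau configuration} contains a plateau pattern of diameter at most $\ell$, with $\ell$ empty bonds on each side and $|\eta_x|<q/4$ on all other bonds. The pattern is unique, since it contains a charge of modulus at least $q/4$. Put $h_w=U$ on plateau configurations that have a positive pattern and $W=w$, or a negative pattern and $W=w-1$. Elsewhere put $h_w=\mathbf 1\{W\ge w\}$. Let
\[
\omega=N^4e^{-\beta(M-m\varepsilon)} .
\]

\begin{lemma}\label{flux}
In the range of Lemma \ref{eq}(ii), for every $G$ and every number $\tilde c_w=\Phi P_w(1+O(\tau^{-c}))$,
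\[
\bigl|\E(G,h_w)-\tilde c_w(\bar G_w-\bar G_{w-1})\bigr|^2\le C(\tau^{-c}+\omega)\,\Phi P_w\,\E_w(G).
\]
\end{lemma}

\begin{proof}
Decompose the current into weighted paths from positive to negative exits, along which $U$ decreases. Each path contains exactly one slip, at some bond $x$. The paths on which the largest kink distance is $d$ have length $O(d)$ and total weight $O(r^d)$ per bond. Discard those with $d>\ell$.

Extend each remaining path at both ends by $O(1)$ moves: push the kinks outwards and let the larger charges emit kinks until only kinks remain. By \eqref{incr} the energy on the extensions does not exceed that of the exit, which is at most $\Delta-c$. Each end now consists of at most $m+1$ kinks.

Place each path on the ring at every $x$. Do this in every background that is empty within $3\ell$ of $x$, has all $|\eta_y|<q/4$, and makes the path run from $\CC_w$ to $\CC_{w-1}$. Multiply its weight by the common $\mu$-weight of its plateau configurations. This defines a flow $J$. By Lemma \ref{eq} its strength is $I=\Phi P_w(1+O(\tau^{-c}))$.

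We have $|J_e|\le Cc_e$ and $\sum_e|J_e|\le CI$, so $\sum_eJ_e^2/c_e\le CI$. The flow that starts or ends at a given $\eta$ is at most
\[
CNe^{-\beta[\Delta-(m+1)\varepsilon]}\mu(\eta)=C\omega N^{-3}\mu(\eta).
\]
Let $E_+$ and $E_-$ be the averages of $G$ over the starting and end points of the flow. The Cauchy--Schwarz inequality and \eqref{sector} give
\begin{equation}
\begin{aligned}
I(E_+-E_-)^2&\le C\E_w(G),\\
I(E_+-\bar G_w)^2+I(E_--\bar G_{w-1})^2&\le C\omega\,\E_w(G).
\end{aligned}
\label{thomson}
\end{equation}

With $\nabla_e$ denoting the drop along an oriented edge, we claim that
\begin{equation}
\sum_e\frac{(c_e\nabla_eh_w-J_e)^2}{c_e}\le\tau^{-c}\,\Phi P_w .
\label{close}
\end{equation}
Call an edge regular if it is a flat or downhill move of the pattern of a plateau configuration that has no other charge within $5\ell$ of the pattern. On regular edges $J_e=c_e(\nabla_eh_w+O(r^\ell))$. Those that matter for $h_w$ have total conductance $O(\ell\Phi P_w)$. On the extensions $\nabla_eh_w=0$ and $|J_e|\le C\ell e^{-c\beta}c_e$. Both contributions satisfy \eqref{close}.

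Every other edge with $J_e\ne0$ or $\nabla_eh_w\ne0$ is of one of three kinds:
\begin{itemize}
\item a slip, or a move near a plateau pattern, with local energy above $\Delta$;
\item a minimal slip, or a move near a plateau pattern, with a further charge within $5\ell$;
\item an edge with an end that contains a plateau pattern and a further charge of modulus at least $q/4$.
\end{itemize}
By Lemma \ref{eq}(i) and a union bound, these edges have total conductance at most $C\ell^3(e^{-c\beta}+Ne^{-\beta})\Phi P_w$. Since $Ne^{-\beta}\le\tau^{1/9-1/4}$, this proves \eqref{close}.

Finally, $\sum_eJ_e\nabla_eG=I(E_+-E_-)$. By \eqref{close} this differs from $\E(G,h_w)$ by at most $[\tau^{-c}\Phi P_w\E_w(G)]^{1/2}$. Use the first line of \eqref{thomson} to replace $I$ by $\tilde c_w$, and the second to replace $E_\pm$ by $\bar G_w$ and $\bar G_{w-1}$.
\end{proof}

\subsection{Long rings: proof of (a)}

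\paragraph{High temperatures, $\beta\le\beta_0$.}
Let $X=\Var_\mu(\nu/\mu)$, which initially is at most $e^{CN}$. Since $\partial_\beta\mu=-(H-\mu(H))\mu$ and $0\le H\le2N$,
\[
X'\le-2A\,\E(\nu/\mu)+2N(1+X).
\]
We have $N^3\le\tau^{1/3}$ and $(2+2\pi/q)/4<2/3$. So \eqref{gap} gives $A\,\E(\nu/\mu)\ge N\tau^cX$, and therefore
\begin{equation}
\|\nu-\mu\|_1\to0\quad\text{at }\beta=\beta_0 .
\label{start}
\end{equation}
This step does not use the lower bound on $N$.

\paragraph{Freezing, $\beta_0\le\beta\le\beta_1$.}
In this interval $n\ge\tau^{\delta/2}$. Define $v$ by
\begin{equation}
v'=-2A\gamma\,(v-s),\qquad v(\beta_0)=s(\beta_0),
\label{ode}
\end{equation}
and put $b=1-s/v$. The ratio $y=v/s-1$ solves $y'=-2A\gamma y+\varepsilon(1+y)$. Thus $y\ge0$ and $v$ decreases. For $\beta\le\hat\beta$ the decreasing function $A\gamma$ exceeds $\varepsilon$, which gives $y\le\varepsilon/(A\gamma)$. On the whole interval it follows that
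\begin{equation}
0\le b\le\min\Bigl(1,\frac C{A\gamma}\Bigr),\qquad |v'|\le Cv,\qquad 1\le\frac vs\le\tau^{o(1)} .
\label{bounds}
\end{equation}

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. We apply Lemma \ref{comp} with
\[
\psi=\sum_w(\psi_w-\psi_{w-1})\,h_w,\qquad \psi_w=\frac{g_v(w)}{g_s(w)}\,\chi\Bigl(\frac{w}{\sqrt v\ln\tau}\Bigr).
\]
Off the plateau $\psi=\psi_W$, and on it $\psi$ interpolates between neighbouring values. Lemma \ref{eq}(ii) covers all sectors involved. By \eqref{start}, $\|\nu-\bar\nu\|_1\to0$ at $\beta_0$.

Sectors with $|w|\ge\sqrt v\ln\tau-3$ contribute less than any power of $1/\tau$ to $\langle G,R\rangle$, and we omit them from the sums below. In the other sectors
\begin{equation}
\psi_w-\psi_{w-1}=\frac bs\,(w-\tfrac12)\,\psi_w\,(1+O(\tau^{-c})).
\label{dpsi}
\end{equation}
In particular, neighbouring $\psi_w$ are comparable and $\sum_w\psi_w\E_w(G)\le C\D(G)$.

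Put $p_w=\psi_wP_w$. The difference $\bar\nu-\sum_wp_w\mu_w$ is supported on plateau configurations. Its norm and that of its derivative are at most $\tau^{o(1)}N^2e^{-\beta\Delta}$. By Lemma \ref{eq},
\begin{equation}
\mu_w(\CC^c)\le CN\tau^{-1/4}.
\label{convex}
\end{equation}
Consequently
\[
\langle G,\partial_\beta\bar\nu\rangle=\sum_wp_w'\,\bar G_w-\sum_wp_w\Cov_{\mu_w}(H,G)+O(\tau^{-c}).
\]
By \eqref{sector} and \eqref{convex},
\[
|\Cov_{\mu_w}(H,G)|\le CN\bigl[N^3\E_w(G)/P_w\bigr]^{1/2}+CN^2\tau^{-1/4},
\]
so that
\begin{equation}
\sum_wp_w|\Cov_{\mu_w}(H,G)|\le\frac A8\D(G)+\frac{CN^5}A+CN^2\tau^{-1/4}\le\frac A8\D(G)+\tau^{-c}.
\label{cov}
\end{equation}

Lemma \ref{eq}(ii), the bounds \eqref{bounds} and the identity $\partial_\beta g_v=\frac12v'\partial_w^2g_v$ give
\[
p_w'=\frac{v'}2\bigl[\partial_wg_v(w+\tfrac12)-\partial_wg_v(w-\tfrac12)\bigr]+O(\tau^{-c})\,g_v(w).
\]
By \eqref{ode}, \eqref{dpsi} and $\gamma s=\Phi$,
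\[
\frac{v'}2\,\partial_wg_v(w-\tfrac12)=A\gamma b\,(w-\tfrac12)\,g_v(w-\tfrac12)=A(\psi_w-\psi_{w-1})\,\tilde c_w
\]
for some $\tilde c_w=\Phi P_w(1+O(\tau^{-c}))$. Summing by parts we obtain
\[
\langle G,R\rangle\le A\sum_w(\psi_w-\psi_{w-1})\bigl[\E(G,h_w)-\tilde c_w(\bar G_w-\bar G_{w-1})\bigr]+\frac A8\D(G)+\tau^{-c}.
\]
By Lemma \ref{flux} and \eqref{dpsi}, the first term is at most
\[
\frac A8\D(G)+C(\tau^{-c}+\omega)\,A\gamma\,b^2\,\frac vs .
\]
Now \eqref{bounds} gives $\K\le\tau^{o(1)}[\tau^{-c}+\omega/(A\gamma)]$. By \eqref{num},
\begin{equation}
\frac\omega{A\gamma}=\tau^{-1+o(1)}N^4e^{\beta m\varepsilon}\le\tau^{4/9+m\alpha-1+o(1)}\le\tau^{-c}.
\label{omega}
\end{equation}
So $\int\K\,d\beta\to0$, and $\|\nu-\bar\nu\|_1\to0$ at $\beta_1$.

To evaluate $v_1=v(\beta_1)$, note that $s=s(\hat\beta)e^{-\varepsilon u}$ and $2A\gamma=Me^{-Mu}(\hat\beta/\beta)^2$. The last factor is bounded above and below, and tends to $1$ for fixed $u$. Solving \eqref{ode} and using dominated convergence,
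\[
\frac{v_1}{s(\hat\beta)}\to\int_{-\infty}^{\infty}e^{-\varepsilon u}\,Me^{-Mu}\exp(-e^{-Mu})\,du=\Gamma(1+\alpha).
\]
With \eqref{freeze} this shows that $v_1/\sigma^2\to1$.

\paragraph{Frozen winding, $\beta_1\le\beta\le\beta_2$.}
Let $a_w$ be $g_{v_1}(w)^{1/2}$ times a piecewise linear cutoff in the variable $|w|/\sqrt{v_1}$. The cutoff equals $1$ on $[2/\ln\tau,\ln\tau]$ and vanishes outside $[1/\ln\tau,2\ln\tau]$. Then
\[
\sum_w(a_w-a_{w-1})^2\le C\ln^2\tau/v_1 .
\]
We now take $\bar\nu=\sum_wa_w^2\mu_w$, that is, $\psi=\psi_W$ with $\psi_w=a_w^2/P_w$. At $\beta_1$ this measure is within $o(1)$ of the previous one.

Lemma \ref{eq}(i) applies to all sectors involved. Since $n$ is of order $v_1e^{-\varepsilon u}$, it gives
\[
e^{|\lambda|}\le Ce^{\varepsilon u},\qquad \ln^2(P_w/P_{w-1})\le Ce^{2\varepsilon u}\ln^2\tau/v_1 .
\]
A bond therefore has charge $k$ with probability at most $Ce^{-\hat\beta V(k)}$. So \eqref{convex} and \eqref{cov} remain true with $p_w=a_w^2$.

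Let $S_w$ be the total conductance of the slips between the sectors $w$ and $w-1$. If the two bonds on either side of \eqref{slip} have total charge $j$, the larger energy is at least $\Delta+\varepsilon(|j|-m-1)_+$. Lemma \ref{eq}(i), applied in each of the two sectors, thus gives
\[
S_w\le C\Phi\,e^{(m+1)\varepsilon u}\min(P_w,P_{w-1}).
\]
Only slips contribute to $\E(G,\psi)$. Hence
\begin{align*}
A\,\E(G,\psi)-\frac A8\D(G)&\le4A\sum_wS_w\bigl(\sqrt{\psi_w}-\sqrt{\psi_{w-1}}\bigr)^2\\
&\le CA\Phi\,e^{(m+1)\varepsilon u}\sum_w\Bigl[(a_w-a_{w-1})^2+a_{w-1}^2\ln^2\frac{P_w}{P_{w-1}}\Bigr].
\end{align*}
Since $A\Phi\le Cv_1e^{-\Delta u}$, we get
\[
\K\le C\ln^2\tau\;e^{-[\Delta-(m+3)\varepsilon]u}+\tau^{-c}.
\]
Here $u\ge\sqrt{\ln\tau}$, so $\int\K\,d\beta\to0$ by \eqref{num}. Lemma \ref{comp} gives $\|\nu-\bar\nu\|_1\to0$ at $\beta_2$. In particular, $W$ has the asserted distribution at that time.

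\paragraph{The end of the quench.}
At $\beta_2$, Lemma \ref{eq}(i) and \eqref{incr} show that with probability tending to one every bond is empty or is a kink of the sign of $W$. A move that raises the energy occurs later with probability at most $CN\tau e^{-c\beta_2}\to0$. All other moves only displace kinks, so $W$ never changes again. Since $\sigma\to\infty$, also $\mathbb P(W=0)\to0$. This proves (a).\hfill$\square$

\subsection{Short rings: proof of (b)}

We may assume $\delta<\varepsilon/4$. Starting from \eqref{start}, we apply Lemma \ref{comp} on $[\beta_0,\beta_2]$ with $\bar\nu=\mu$. Then $\langle G,R\rangle=-\Cov_\mu(H,G)$ and $\D=2\E$.

The Fourier coefficients of the bond law on $\mathbb Z/q\mathbb Z$ are positive, so $\pi_0(S\in q\mathbb Z)\ge1/q$ and $\mu\le q\pi_0$. Hence $\mu(H)$ and $\Var_\mu H$ are at most $Cn$. In particular $\K\le Cn$, and the range $n\le\tau^{-\delta/2}$ contributes $o(1)$ to $\int\K\,d\beta$.

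Suppose now that $n\ge\tau^{-\delta/2}$. Then $N\ge\tau^c$, and $L=(n+1)\ln^2\tau$ is $o(N)$. By a binomial tail bound, $\mu(|W|>L)$ is smaller than any power of $1/\tau$. Also $\mu(\CC^c)\le CN\tau^{-1/4}$.

Fix one extended path from the proof of Lemma \ref{flux}. It occupies a block of $B=O(1)$ bonds and starts with a charge $j\le q$. For $1\le w\le L$, place it at every position and in every background of charge $qw-j$ with all $|\eta_x|<q/4$. Give it the $\mu$-weight of its highest configuration. This flow satisfies the bounds that led to \eqref{thomson}. Let $z_N(Q)$ be the partition function of $N$ bonds with all $|\eta_x|<q/4$ and total charge $Q$. The strength $I$ of the flow satisfies
\[
\frac I{\mu(\CC_w)}=Ne^{-\beta\Delta}\,\frac{z_{N-B}(qw-j)}{z_N(qw)}\ \ge\ Ne^{-\beta\Delta}\,\frac{z_{N-B}(qw)}{z_N(qw)},
\]
because $z_{N-B}$ is symmetric and log-concave.

The last ratio is the probability on $\CC_w$ that the block is empty. By Efron's monotonicity, the mean of $\sum_x(\eta_x)_-$ on $\CC_w$ is at most its mean under $\pi_0(\cdot\,|\,\CC,\,S\le0)$, which is at most $Cn$. So the mean number of charged bonds is $O(L)=o(N)$. By translation invariance the ratio is at least $1/2$, and \eqref{thomson} gives
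\[
\Phi\,\mu(\CC_w)(\bar G_w-\bar G_{w-1})^2\le C(1+\omega)\,\E_w(G).
\]
Negative $w$ are treated by the symmetry $\theta\to-\theta$. The weights $\mu(\CC_w)$ decrease with $|w|$. Telescoping in $w$ and using \eqref{sector}, we find
\[
\sum_{|w|\le L}\ \sum_{\eta\in\CC_w}\mu(\eta)[G(\eta)-\bar G_0]^2\le C\Bigl[N^3+\frac{L^2(1+\omega)}\Phi\Bigr]\E(G).
\]
With $\Var_\mu H\le Cn$ this yields
\[
\K\le\frac{CN^4}A+\frac{CL^2(1+\omega)}{A\gamma}+\tau^{-c}.
\]

Write $\beta=\zeta\ln\tau/M$. The condition $n\ge\tau^{-\delta/2}$ forces $\zeta\le1-\delta/(2\alpha)$. We have $A\gamma=\tau^{1-\zeta+o(1)}$ and $L\le\tau^{\alpha(1-\zeta)+o(1)}$. Using the equality in \eqref{omega},
\[
\frac{L^2}{A\gamma}\le\tau^{-(1-2\alpha)(1-\zeta)+o(1)},\qquad
\frac{L^2\omega}{A\gamma}\le\tau^{(m+4)\alpha-1+o(1)} .
\]
Both are at most $\tau^{-c}$ by \eqref{num}. Thus $\|\nu-\mu\|_1\to0$ at $\beta_2$, where $\mu(H>0)\le Cn\to0$. As before, with probability tending to one no later move raises the energy. This proves (b).\hfill$\square$

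\section{Conclusions}

We have found how the spontaneous current in a ring of clock spins depends on the quench time and on the size of the ring. The winding number follows a Gaussian law with the variance \eqref{main}, and the current disappears only at $\tau=N^{1/\alpha+o(1)}$.

This differs from the usual Kibble--\.Zurek estimate. The correlation length is of order $1/\rho$ and kinks move diffusively. As for the Ising chain \cite{krap}, that estimate gives a frozen length $\tau^{1/2+o(1)}$, and so predicts alignment once $\tau$ is well above $N^2$. The true power $1/\alpha$ is about $13.9$ for $q=12$ and grows like $q^2/\pi^2$. The reason is that diffusion and annihilation of kinks conserve $W$. Only phase slips change it, and they stop much earlier.

The theorem concerns single-spin Metropolis moves at fixed $q\ge10$. Ref.~\cite{MM} does not specify its angular grid or its list of moves, so we make no claim about those particular data. The result does show that an exponent measured by KMC can depend on the angular resolution. Rings longer than $\tau^{1/9}$, the crossover at $N=\tau^{\alpha+o(1)}$ and the convergence of moments are not covered. We expect \eqref{main} to hold for arbitrarily long rings, but have not proved it.

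\begin{thebibliography}{99}
\bibitem{zurek} W. H. \.Zurek, Nature {\bf 317}, 505 (1985).
\bibitem{kibble} T. W. B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{das} A. Das, J. Sabbatini, W. H. \.Zurek, Sci. Rep. {\bf 2}, 352 (2012), arXiv:1102.5474.
\bibitem{corman} L. Corman {\em et al.}, Phys. Rev. Lett. {\bf 113}, 135302 (2014).
\bibitem{MM} D. Makie{\l}a, M. M. Ma\'ska, {\em Spontaneous currents in a bosonic ring}, Acta Phys. Pol. A {\bf 130}, 569 (2016), arXiv:1602.04403.
\bibitem{krap} P. L. Krapivsky, {\em Slow cooling of an Ising ferromagnet}, arXiv:1001.0741.
\bibitem{HF} D. A. Huse, D. S. Fisher, Phys. Rev. Lett. {\bf 57}, 2203 (1986).
\bibitem{CKS} S. J. Cornell, K. Kaski, R. B. Stinchcombe, Phys. Rev. B {\bf 44}, 12263 (1991); {\bf 45}, 2725 (1992).
\bibitem{DTZ} J. Dziarmaga, M. Tylutki, W. H. \.Zurek, {\em A ring of BEC pools as a trap for persistent flow}, arXiv:1103.0669.
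\bibitem{ACL} N. Andrenacci, F. Corberi, E. Lippiello, {\em Crossover between Ising and XY-like behavior in the off-equilibrium kinetics of the one-dimensional clock model}, arXiv:cond-mat/0609320.
\bibitem{CS} C. Cosco, A. Shapira, {\em Topologically induced metastability in periodic XY chain}, arXiv:2001.07950.
\bibitem{COS} P. Caputo, S. Ott, A. Shapira, {\em Relaxation time and topology in 1D $O(N)$ models}, arXiv:2407.12610.
\bibitem{BMS} N. Berglund, G. S. Medvedev, G. Simpson, {\em Metastability in the stochastic nearest-neighbor Kuramoto model of coupled phase oscillators}, arXiv:2412.15136.
\bibitem{yau} H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991).
\bibitem{efron} B. Efron, Ann. Math. Statist. {\bf 36}, 272 (1965).
\bibitem{BdH} A. Bovier, F. den Hollander, {\em Metastability: A Potential-Theoretic Approach}, Springer, 2015.
\end{thebibliography}

\end{document}
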